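\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage[T1]{fontenc}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\too}{\twoheadrightarrow}
\newcommand{\der}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Decomposable correspondences and compactness in measure]{Fixed
  points of decomposable-valued correspondences under compactness in
  measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Meneghel and Tourky showed that a pointwise compact and metrizable
  set of functions on an atomless probability space lies in a set with
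  the fixed point property for closed-graphed decomposable-valued
  correspondences. We prove this under a weaker hypothesis, modeled on
  compactness in measure. For measurable functions into a complete
  metric space the hypothesis is also necessary. It yields the
  set-valued form of the Cellina--Fryszkowski theorem for arbitrary
  norm compact sets in $L_p$. Examples show that metrizability cannot
  simply be deleted, and that in general the enveloping set can be
  sequentially compact only for almost everywhere convergence.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(S,\Sigma,\mu)$ is an atomless probability space. For a
Banach space $L$ and $0\le p<\infty$ we write $L_p(\mu,L)$ for the
Lebesgue--Bochner space, where $L_0(\mu,L)$ carries the topology of
convergence in measure. A subset is \emph{decomposable} when, along
with $f$ and $g$, it contains every function that equals $g$ on a
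measurable set and $f$ elsewhere. In these spaces our results take the
following form.

\begin{corollary}\label{cor:intro}
  Let $0\le p<\infty$ and $X\subseteq L_p(\mu,L)$. Consider the
  correspondences $B\colon F\too F$, on nonempty closed decomposable
  sets $F\subseteq L_p(\mu,L)$, that have a closed graph and whose
  values are decomposable and meet $X$.
  \begin{enumerate}
  \item If $X$ is relatively compact in $L_p(\mu,L)$, then every such
    $B$ has a fixed point.
  \item If $X$ is not relatively compact in measure, then some such
    $B$ has no fixed point.
  \end{enumerate}
  Thus relative compactness of $X$ is necessary and sufficient when
  $p=0$, and also when $p>0$ and $\{\|x(\cdot)\|^p\colon x\in X\}$ is
  uniformly integrable.
\end{corollary}

For single-valued $B$ and $p=1$, part (1) is the theorem of
Cellina~\cite{Cel84} and Fryszkowski~\cite{Fry84}. Cellina, Colombo,
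and Fonda~\cite{CCF86} gave a set-valued version for a compact
decomposable range, but by Cellina and Mariconda~\cite{CM89} such a
range is a single point. The closest earlier result is that of
Meneghel and Tourky~\cite[Corollary~1.1]{MT13}.\footnote{There the
  condition $X\cap B(f)\ne\emptyset$ is printed for $f\in X$ only. It
  must be read for all $f\in F$, as in \cite[Corollary~2.3]{MT13}:
  consider $X=\{0,1\}$ and $B(f)=\{1-f\}$ on the indicator functions.}
They obtain (1) for $p=1$ when $X$ is dominated by an integrable
function and is compact for uniform convergence off sets of
arbitrarily small measure. This excludes even the family of indicators
$\chi_{[0,t]}$ in $L_1[0,1]$. Their later work on Bayesian
games~\cite{MT19} treats compact sets that carry a suitable partial
order.

The corollary in \cite{MT13} comes from a theorem on pointwise compact
and metrizable sets of functions, and it is that theorem which we
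extend. We keep its idea of coding the compact set by the Cantor set
and passing to monotone functions, an idea that builds on
Reny~\cite{Ren11}. The new step is a choice of ordering of $S$ for
which this coding makes sense on sets that are only compact in
measure. It uses Lyapunov's convexity theorem, a standard tool for
decomposable sets since Fryszkowski~\cite{Fry83} and Bressan and
Colombo~\cite{BC88}.

\section{The fixed point theorem}

Let $T$ be a nonempty topological space, and let $L(S,T)$ be the set
$T^S$ of all functions, with the topology of pointwise convergence. A
\emph{null set} is a member of $\Sigma$ of measure zero, and ``a.e.''
means outside a null set. For $E\in\Sigma$, the function $g_Ef$ equals
$g$ on $E$ and $f$ on $S\setminus E$. A \emph{patchwork} of a set of
functions is a function that coincides with some member of the set on
each cell of a finite measurable partition of $S$. A set is
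\emph{decomposable} if it contains all its patchworks.

We use the terminology of \cite{MT13}. A set-valued mapping
$B\colon F\too F$, which may have empty values, is \emph{decomposable}
if $F\subseteq L(S,T)$ and all the sets $B(f)$ are decomposable. It is
\emph{$\mu$-sequentially closed-graphed} if $F$ is sequentially closed
in $L(S,T)$, the graph of $B$ is sequentially closed in $F\times F$,
and
\begin{equation}\label{eq:null}
  g\in B(f),\ h\in F,\ \mu(E)=0
  \quad\Longrightarrow\quad
  h_Eg\in B(f)\ \text{ and }\ g\in B(h_Ef)\,.
\end{equation}

\begin{definition}
  Let $B\colon F\too F$ range over the decomposable $\mu$-sequentially
  closed-graphed mappings. A set $Y\subseteq L(S,T)$ has the
  \emph{$\mu$-fixed point property} if $B$ has a fixed point in
  $Y\cap F$ whenever
  \begin{enumerate}
  \item[(a)] $Y$ meets $F$, and
  \item[(b)] $Y$ meets $B(f)$ for every $f\in Y\cap F$.
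  \end{enumerate}
  A set $X\subseteq L(S,T)$ \emph{forces fixed points} if $B$ has a
  fixed point whenever $F\ne\emptyset$ and $X$ meets every value of
  $B$.
\end{definition}

Clearly each subset of a set with the $\mu$-fixed point property
forces fixed points. Theorem~2.2 of \cite{MT13} places every compact
metrizable $X\subseteq L(S,T)$ inside a sequentially compact set with
the $\mu$-fixed point property.

To state our hypothesis, call a function from $S$ to a metric space
$(M,d)$ \emph{measurable} if it is an a.e.\ limit of simple
functions. Let $L_0(\mu,M)$ be the space of equivalence classes of
such functions, with the metric $\int\min\{d(k,l),1\}\der\mu$ of
convergence in measure. Suppose that $M$ is complete and that for each
$s\in S$ we are given a closed set $M_s\subseteq M$ and a continuous
map $\varphi_s\colon M_s\to T$. No measurability in $s$ is assumed. Put
\[
  \D=\{k\in L_0(\mu,M)\colon k(s)\in M_s \text{ a.e.}\}\,,
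\]
which is a closed decomposable set. A function $f\in L(S,T)$
\emph{represents} $k\in\D$ if $f(s)=\varphi_s(k(s))$ a.e. For
$K\subseteq\D$, let $\varphi[K]$ be the set of all functions that
represent a member of $K$.

\begin{definition}
  A subset of $L(S,T)$ is \emph{$\mu$-compact} if it equals
  $\varphi[K]$ for some $M$, $M_s$, $\varphi_s$ as above and some
  compact $K\subseteq\D$. Subsets of $\mu$-compact sets are
  \emph{$\mu$-precompact}.
\end{definition}

Every sequence in a $\mu$-compact set has a subsequence that converges
a.e.\ to a member of the set. A set $X\subseteq L(S,T)$ is
$\mu$-precompact in each of the following cases.
\begin{enumerate}
\item[(i)] $X$ is compact and metrizable, as in \cite{MT13}. Take
  $M=M_s=X$ and $\varphi_s(x)=x(s)$, and let $K$ consist of the
  constant functions.
\item[(ii)] $T$ is a complete metric space, and $X$ is a set of
  measurable functions that is relatively compact in measure. Take
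  $M=M_s=T$, with $\varphi_s$ the identity.
\item[(iii)] $T$ is any metric space, and $X$ is a sequentially
  compact set of measurable functions. Let $M$ be the completion of
  $T$, let $M_s$ be the compact set $\{x(s)\colon x\in X\}$, and let
  $\varphi_s$ be its inclusion in $T$.
\end{enumerate}

\begin{theorem}\label{thm:main}
  Every $\mu$-precompact set $X\subseteq L(S,T)$ is contained in a
  $\mu$-compact set $Y\subseteq L(S,T)$ with the $\mu$-fixed point
  property.
\end{theorem}

In case (i) our construction returns the set of \cite{MT13}, enlarged
by modifications on null sets. For the existence of fixed points it is
enough to check the hypothesis on countable sets.

\begin{corollary}\label{cor:count}
  If every countable subset of $X\subseteq L(S,T)$ is
  $\mu$-precompact, then $X$ forces fixed points.
\end{corollary}

Besides (i)--(iii), this covers every compact $X$ in which countable
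sets have metrizable closure, for instance every $X$ homeomorphic to a
weakly compact subset of a Banach space. For measurable functions
there is a full converse.

\begin{theorem}\label{thm:iff}
  Let $T$ be a complete metric space and let $X\subseteq L(S,T)$
  consist of measurable functions. The following are equivalent:
  \begin{enumerate}
  \item $X$ is relatively compact in measure.
  \item $X$ lies in a set of measurable functions that is compact in
    measure and has the $\mu$-fixed point property.
  \item $X$ lies in some set with the $\mu$-fixed point property.
  \item $X$ forces fixed points.
  \end{enumerate}
\end{theorem}

In view of (iii), one might hope that sequential compactness can
always replace metrizability in \cite{MT13}. Part (1) of the next
theorem refutes this. Parts (1) and (2) also show that measurability,
metrizability of $T$, and, in case (ii), completeness are all
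needed. Part (3) shows that a.e.\ convergence of subsequences in $Y$
cannot be upgraded to convergence everywhere, even in case (iii). No
axioms beyond ZFC are used.

\begin{theorem}\label{thm:ex}
  In {\rm(1)} and {\rm(2)}, let $\mu$ be Lebesgue measure on
  $S=[0,1]$.
  \begin{enumerate}
  \item For $T$ a Cantor set, there is a compact and first countable,
    hence sequentially compact, set $X\subseteq L(S,T)$ that does not
    force fixed points.
  \item For some first countable compact Hausdorff space $T$, the set
    of constant functions does not force fixed points. For some
    separable metric space $T$, there is a set of measurable functions
    that is compact in measure and does not force fixed points.
  \item For some atomless probability space and some compact metric
    space $T$, there is a compact and sequentially compact set of
    measurable functions that lies in no sequentially compact set with
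    the $\mu$-fixed point property.
  \end{enumerate}
\end{theorem}

The probability space in (3) is built for the purpose. We do not know
whether such an example exists for Lebesgue measure.

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:count}}
\label{sec:main}

We use three classical results. By the Alexandroff--Hausdorff theorem,
every nonempty compact metric space is a continuous image of the
ternary Cantor set $C$. By Lyapunov's theorem, given finitely many
finite atomless measures and an integer $q\ge1$, any measurable set
splits into $q$ measurable pieces that share each of the measures
equally. By the Kakutani--Fan--Glicksberg theorem \cite{Fan52,Gli52},
a closed-graphed correspondence with nonempty convex values, from a
nonempty compact convex subset of a Hausdorff locally convex space to
itself, has a fixed point.

By repeated halving, fix a countable algebra $\A\subseteq\Sigma$ such
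that $\mu$ is atomless on the $\sigma$-algebra $\Sigma_0$ generated by
$\A$. An \emph{$\A$-patchwork} is a patchwork whose cells belong to
$\A$.

Let $(M,d)$ be a complete metric space. Let $\LL$ be the space of
classes of measurable functions $S\to M$ whose distance from a point
of $M$ is integrable, with the complete metric
$\rho(k,l)=\int d(k,l)\der\mu$. Fix a nonempty compact set
$K\subseteq\LL$.

Write $\lambda$ for Lebesgue measure. Let $\M$ be the set of
nondecreasing right continuous functions $h\colon(0,1)\to C$, with the
metric $\delta(h,h')=\int|h-h'|\der\lambda$. It is compact by Helly's
selection theorem.

Given a continuous surjection $\psi\colon C\to K$ and a uniformly
distributed $r\colon S\to[0,1]$, the construction in \cite{MT13} sends
$h\in\M$ to $s\mapsto\psi(h(r(s)))(s)$. Here that formula has no
meaning, because it may evaluate each class $\psi(c)$ on a null
set. For a suitable $r$, however, its finite approximations converge
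uniformly on $\M$.

\begin{lemma}\label{lem:theta}
  There are a measurable $r\colon S\to[0,1]$ with distribution
  $\lambda$ and a continuous $\theta\colon\M\to\LL$ such that:
  \begin{enumerate}
  \item $\theta$ maps the set of constant functions onto $K$.
  \item If $h=h'$ $\lambda$-a.e.\ on a Borel set $E$, then
    $\theta(h)=\theta(h')$ a.e.\ on $r^{-1}(E)$.
  \item Each $\theta(h)$ is a limit of $\A$-patchworks of $K$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\psi\colon C\to K$ be a continuous surjection. Let
  $\pi_j\colon C\to C$ truncate the ternary expansion, written with
  digits $0$ and $2$, after $j$ digits. This map is continuous and
  nondecreasing, and it takes $2^j$ values. Since $\psi$ is uniformly
  continuous, we can choose integers $0=j_0<j_1<\cdots$ such that,
  with $p_n=\pi_{j_n}$ and $q_n=2^{j_n}$,
  \[
    \rho\bigl(\psi(c),\psi(p_nc)\bigr)\le 2^{-n}/q_{n-1}
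    \qquad (c\in C,\ n\ge1)\,.
  \]
  For $n\ge1$ and each of the $q_{n+1}$ points $c\in p_{n+1}(C)$, put
  \[
    w_{n,c}(s)=d\bigl(\psi(c)(s),\psi(p_nc)(s)\bigr)\,.
  \]

  Let $\I_n$ be the partition of $[0,1)$ into $q_n$ half-open
  intervals of equal length. We construct partitions
  $\{E_I\colon I\in\I_n\}$ of $S$, starting from $E_{[0,1)}=S$. At
  stage $n\ge1$, use Lyapunov's theorem on $\Sigma_0$ to split each
  $E_J$, $J\in\I_{n-1}$, into $q_n/q_{n-1}$ sets $E_I\in\Sigma_0$,
  indexed by the $I\in\I_n$ with $I\subseteq J$. We require them to
  share equally the measure $\mu$ and each of the finitely many
  measures $w_{m,c}\der\mu$ with $m\le n$. These measures are atomless
  on $\Sigma_0$, being absolutely continuous with respect to $\mu$.

  The measure $w_{n,c}\der\mu$ is shared equally at both stages $n$
  and $n+1$. So if $I\in\I_{n+1}$ lies in $J\in\I_{n-1}$, then
  \begin{equation}\label{eq:cell}
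    \int_{E_I}w_{n,c}\der\mu
    =\frac{q_{n-1}}{q_{n+1}}\int_{E_J}w_{n,c}\der\mu
    \le\frac{2^{-n}}{q_{n+1}}\,.
  \end{equation}
  Let $r(s)$ be the limit of the left endpoints of the intervals
  $I\in\I_n$ with $s\in E_I$. Then $r$ is $\Sigma_0$-measurable and
  has distribution $\lambda$. Since $E_I\subseteq r^{-1}(\overline I)$
  and $\mu(E_I)=\lambda(I)$, the sets $E_I$ and $r^{-1}(I)$ differ by
  a null set.

  For $h\in\M$ define
  \[
    \theta_n(h)(s)=\psi\bigl(p_nh(r(s))\bigr)(s)\,.
  \]
  This is a patchwork of the finite set $\psi(p_n(C))$, so it is a
  well-defined member of $\LL$. If $h_i\to h$ in $\M$, then
  $\lambda\{p_nh_i\ne p_nh\}\to0$. Hence $\theta_n$ is continuous.

  Fix $h$, and let $R$ be the set of pairs $(I,c)$ such that
  $I\in\I_{n+1}$ and $p_{n+1}h$ takes the value $c$ somewhere on
  $I$. Because $p_{n+1}h$ is nondecreasing, $R$ is a chain in the
  product of two linearly ordered sets of size $q_{n+1}$. Thus
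  $|R|<2q_{n+1}$. Using $p_np_{n+1}=p_n$ and \eqref{eq:cell}, we get
  \[
    \rho\bigl(\theta_{n+1}(h),\theta_n(h)\bigr)
    \le\sum_{(I,c)\in R}\int_{E_I}w_{n,c}\der\mu\le2^{1-n}\,.
  \]
  Therefore $\theta_n$ converges uniformly on $\M$ to a continuous map
  $\theta$.

  If $h$ is the constant $c$, then $\theta_n(h)=\psi(p_nc)\to\psi(c)$,
  which gives (1). Property (2) holds for each $\theta_n$ and passes
  to the limit. Finally, $\theta_n(h)$ is a patchwork of $K$ with
  cells in $\Sigma_0$, and a finite partition in $\Sigma_0$ can be
  approximated in measure by partitions in $\A$. This gives (3).
\end{proof}

For a compact metric space $Z$, let $\Delta(Z)$ be the compact
metrizable convex set of Borel probability measures on $Z$, with the
topology of weak convergence. The next lemma provides a substitute for
the barycenter that respects decomposable sets. For measures supported
on two comparable functions it reduces to the splicing path used in
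\cite{Ren11,MT13}.

\begin{lemma}\label{lem:beta}
  There is a continuous $\beta\colon\Delta(\M)\to\M$ such that
  $\theta(\beta(\nu))\in D$ whenever $D\subseteq\LL$ is closed and
  decomposable and $\nu(\theta^{-1}(D))=1$.
\end{lemma}

\begin{proof}
  For $t\in[0,1]\setminus C$ put $\ell_t(h)=\lambda\{h<t\}$. This is
  continuous on $\M$, since $t$ has positive distance from $C$. By
  right continuity, $h(a)<t$ if and only if $a<\ell_t(h)$. In
  particular $h\mapsto h(a)$ is Borel, and, as $\lambda(C)=0$,
  \begin{equation}\label{eq:layer}
    \delta(h,h')=\int_{[0,1]\setminus C}|\ell_t(h)-\ell_t(h')|\der t\,.
  \end{equation}
  For $\nu\in\Delta(\M)$ and $0<a<1$ take the $a$-quantile of $h(a)$,
  \[
    b_\nu(a)=\min\bigl\{c\in C\colon\nu\{h\colon h(a)\le c\}\ge a\bigr\}\,.
  \]
  Since $\nu\{h\colon h(a)\le c\}$ is nonincreasing in $a$, the
  function $b_\nu$ is nondecreasing. Let $\beta(\nu)$ be its right
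  continuous version.

  Fix $t\in[0,1]\setminus C$. We have $b_\nu(a)<t$ exactly when
  $\nu\{\ell_t>a\}\ge a$. So the numbers $a\in(0,1)$ satisfying this
  inequality form an initial interval of length
  $v(\nu)=\ell_t(\beta(\nu))$. Let $\nu_i\to\nu$. If $0<a<a'<v(\nu)$,
  then the open set $\{\ell_t>a\}$ has $\nu$-measure at least
  $a'>a$. Hence $v(\nu_i)\ge a$ for large $i$. If $v(\nu)<a'<a<1$,
  then the closed set $\{\ell_t\ge a\}$ has $\nu$-measure less than
  $a'$. Hence $v(\nu_i)\le a$ for large $i$. Thus
  $\ell_t(\beta(\nu_i))\to\ell_t(\beta(\nu))$, and $\beta$ is
  continuous by \eqref{eq:layer} and dominated convergence.

  Suppose that $\nu$ is supported by finitely many
  $h_1,\dots,h_m\in\theta^{-1}(D)$. Then $b_\nu(a)$ is one of the
  numbers $h_i(a)$ for each $a$. By Lemma~\ref{lem:theta}(2),
  $\theta(\beta(\nu))$ is a patchwork of the $\theta(h_i)$, so it lies
  in $D$. Such measures are dense in $\Delta(\theta^{-1}(D))$, and the
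  general case follows by continuity.
\end{proof}

Put $H=\theta(\M)$. This is a compact subset of $\LL$ that contains
$K$.

\begin{lemma}\label{lem:H}
  Let $D\subseteq\LL$ be a closed decomposable set that meets $H$. Let
  $P\colon D\too D$ have a closed graph and decomposable values. If
  $H$ meets $P(k)$ for every $k\in H\cap D$, then $P$ has a fixed
  point in $H\cap D$.
\end{lemma}

\begin{proof}
  The set $Z=\theta^{-1}(D)$ is nonempty and compact. For
  $\nu\in\Delta(Z)$ put $k_\nu=\theta(\beta(\nu))$. By
  Lemma~\ref{lem:beta}, $k_\nu$ lies in $H\cap D$ and depends
  continuously on $\nu$. So $G(\nu)=\theta^{-1}(P(k_\nu))$ defines a
  correspondence from $\Delta(Z)$ to $Z$ with nonempty values and a
  closed graph.

  The correspondence $\nu\mapsto\Delta(G(\nu))$ on $\Delta(Z)$ has
  nonempty convex values. Its graph is closed as well, because if
  $\eta_i\to\eta$, then each point in the support of $\eta$ is a limit
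  of points in the supports of the $\eta_i$. The
  Kakutani--Fan--Glicksberg theorem gives $\nu$ with
  $\nu(G(\nu))=1$. Applying Lemma~\ref{lem:beta} to the closed
  decomposable set $P(k_\nu)$, we get $k_\nu\in P(k_\nu)$.
\end{proof}

It remains to carry this over to $L(S,T)$. Let $M$, $M_s$,
$\varphi_s$, and $\D$ be as in Section~2. Replace $d$ by
$\min\{d,1\}$, so that $\LL=L_0(\mu,M)$. Let $B\colon F\too F$ be
decomposable and $\mu$-sequentially closed-graphed. Let $F^*$ be the
set of $k\in\D$ that are represented by a member of $F$. For
$k,l\in F^*$, declare $l\in B^*(k)$ if $g\in B(f)$ for some $f,g\in F$
representing $k$ and $l$, respectively.

\begin{lemma}\label{lem:transfer}
  The following hold:
  \begin{enumerate}
  \item If $l\in B^*(k)$, then $g\in B(f)$ for all $f,g\in F$
    representing $k$ and $l$.
  \item $F^*$ is closed and decomposable, and $B^*$ has decomposable
    values and a closed graph.
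  \end{enumerate}
\end{lemma}

\begin{proof}
  Two functions that represent the same class agree a.e., so (1)
  follows from \eqref{eq:null}. A patchwork of representing functions
  represents the corresponding patchwork of classes. With (1), this
  gives decomposability.

  Let $k_n\in F^*$ converge to $k$, and let $f_n\in F$ represent
  $k_n$. After passing to a subsequence, there is a null set $E$
  outside which $k_n(s)\in M_s$, $k_n(s)\to k(s)$, and
  $f_n(s)=\varphi_s(k_n(s))$. Replace $f_n$ by $(f_1)_Ef_n$. Then
  $f_n$ converges everywhere to a function $f$ representing $k$. Thus
  $f\in F$ and $k\in F^*$. Suppose also that $l_n\in B^*(k_n)$ and
  $l_n\to l$. Along a further subsequence we obtain in the same way
  $g_n\to g$ in $F$, representing $l_n$ and $l$. By (1),
  $g_n\in B(f_n)$. Hence $g\in B(f)$ and $l\in B^*(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
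  The empty case is trivial, so let $X\subseteq\varphi[K]$ with
  $K\subseteq\D$ nonempty and compact. Lemma~\ref{lem:theta}(3) shows
  that $H\subseteq\D$. Thus $Y=\varphi[H]$ is a $\mu$-compact set
  containing $X$.

  Let $B$ satisfy (a) and (b). By (a), $H$ meets $F^*$. Each
  $k\in H\cap F^*$ is represented by some $f\in Y\cap F$, so by (b)
  the set $H$ meets $B^*(k)$. Lemmas~\ref{lem:H} and
  \ref{lem:transfer}(2) give $k\in H\cap F^*$ with $k\in B^*(k)$. If
  $f\in F$ represents $k$, then $f\in Y$, and $f\in B(f)$ by
  Lemma~\ref{lem:transfer}(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
  Suppose that $F\ne\emptyset$ and that $X$ meets every value of
  $B$. A countable set has only countably many $\A$-patchworks. Start
  with one point of $X\cap F$, and repeatedly add a point of
  $X\cap B(f)$ for each $\A$-patchwork $f$ of the points chosen so
  far. The union is a nonempty countable set $X_0\subseteq X\cap F$
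  that meets $B(f)$ for every $\A$-patchwork $f$ of $X_0$.

  As $X_0$ is $\mu$-precompact, each $x\in X_0$ represents a class
  $k_x$ in such a way that the closure $K$ of $\{k_x\colon x\in X_0\}$
  is compact. Form $H$ from this $K$. The set
  \[
    \{k\in F^*\colon K\cap B^*(k)\ne\emptyset\}
  \]
  is closed, because $K$ is compact and $B^*$ has a closed graph. It
  contains the $\A$-patchworks of the $k_x$. It therefore contains
  those of $K$, and so all of $H$ by Lemma~\ref{lem:theta}(3). By
  Lemma~\ref{lem:H}, $B^*$ has a fixed point, and hence so does $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:iff}}\label{sec:iff}

The proof of Theorem~\ref{thm:main}, applied in case (ii), shows that
(1) implies (2). Clearly (2) implies (3), and (3) implies (4). We
suppose that (1) fails and construct a mapping that violates (4).

We may assume that the metric $d$ of $T$ is bounded by $1$, and we put
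$\rho(f,g)=\int d(f,g)\der\mu$. Since $L_0(\mu,T)$ is complete, there
are $\varepsilon>0$ and $x_1,x_2,\ldots\in X$ with
$\rho(x_n,x_m)\ge\varepsilon$ for $n\ne m$. Choose a countable
$T_0\subseteq T$ such that each $x_n$ takes values a.e.\ in
$\overline{T_0}$. Let $F$ be the set of measurable functions with
values a.e.\ in $\overline{T_0}$. It is decomposable and sequentially
closed.

\begin{lemma}\label{lem:Lambda}
  After passing to a subsequence of $(x_n)$, the functions
  \[
    \Lambda_n(f)=\int d(x_n,f)\,d(x_{n+1},f)\der\mu
  \]
  satisfy $\liminf_n\Lambda_n(f)\ge\varepsilon^2/4$ for every
  $f\in F$.
\end{lemma}

\begin{proof}
  Put $a_{n,t}=d(x_n(\cdot),t)$ for $t\in T_0$. By a diagonal argument
  we may assume that $a_{n,t}\to u_t$ weakly in $L_2(\mu)$ for each
  $t$, where $0\le u_t\le1$. For fixed $n$ and $t$, the functions
  $a_{n,t}(a_{m,t}-u_t)$ tend weakly to $0$ as $m\to\infty$. All these
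  functions lie in the unit ball of a separable subspace of
  $L_2(\mu)$, and on that ball the weak topology is metrizable. So we
  can choose a subsequence inductively along which
  $a_{n,t}(a_{n+1,t}-u_t)\to0$ weakly for every $t\in T_0$. Then
  $a_{n,t}a_{n+1,t}\to u_t^2$ weakly.

  Let $f$ be a simple function that equals $t_i\in T_0$ on $E_i$, and
  put $u=\sum_i\chi_{E_i}u_{t_i}$. Then $\rho(x_n,f)\to\int u\der\mu$,
  and this limit is at least $\varepsilon/2$ by the triangle
  inequality. Hence $\Lambda_n(f)\to\int u^2\der\mu\ge
  \varepsilon^2/4$. Such simple functions are $\rho$-dense in $F$, and
  every $\Lambda_n$ is $2$-Lipschitz for $\rho$. The lemma follows.
\end{proof}

By the lemma and the Lipschitz bound, the sum
\[
  N(f)=1+\sum_{n\ge1}(n+1)\max\{0,\,1-8\Lambda_n(f)/\varepsilon^2\}
\]
is locally finite on $(F,\rho)$. So $N$ is continuous, and
$N(f)\ge n+2$ whenever $\Lambda_n(f)=0$. Let
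$J(f)=\{n\ge1\colon n\le N(f)\le n+1\}$, which consists of one integer
or of two consecutive ones. Define
\[
  B(f)=\bigl\{g\in F\colon
  g(s)\in\{x_n(s)\colon n\in J(f)\}\text{ a.e.}\bigr\}\,.
\]
These sets are decomposable and meet $X$, and \eqref{eq:null}
holds. If $f_i\to f$ a.e., then $N(f_i)\to N(f)$, so
$J(f_i)\subseteq J(f)$ for large $i$. Thus the graph of $B$ is closed
under a.e.\ convergence of sequences.

Suppose that $f\in B(f)$, and let $n=\min J(f)$. Then
$f(s)\in\{x_n(s),x_{n+1}(s)\}$ a.e., so $\Lambda_n(f)=0$ and
$N(f)\ge n+2$. This contradicts $n\in J(f)$, and
Theorem~\ref{thm:iff} is proved.

\section{Proof of Theorem~\ref{thm:ex}}

We split points of the Cantor set in two, in the manner of Fedorchuk's
resolutions~\cite{Fed68}, and choose the splittings by a Bernstein-type
recursion. The aim is to prevent limits of patchworks from having an
atomless distribution. The related question of Skorokhod
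representation in nonmetrizable spaces is studied in \cite{BBK01}.

Consider all triples $(E,(\tau_n),\tau)$ in which $E\subseteq[0,1]$ is
Borel, $\tau_n,\tau\colon E\to C$ are Borel functions, $\tau(E)$ is
uncountable, and
\[
  \tau_n(s)\to\tau(s)\quad\text{and}\quad\tau_n(s)\ne\tau(s)
  \qquad(s\in E,\ n\ge1)\,.
\]
There are $\cc=2^{\aleph_0}$ of them. List them as
$(E_\xi,(\tau^\xi_n),\tau^\xi)$, $\xi<\cc$. Each $\tau^\xi(E_\xi)$ is
an uncountable analytic set, so it has cardinality $\cc$. By
transfinite recursion we can therefore choose $s_\xi\in E_\xi$ so that
the points $s_\xi$ are distinct and the points
$c_\xi=\tau^\xi(s_\xi)$ are distinct.

Partition $C\setminus\{c_\xi\}$ into clopen subsets of $C$ according
to the first digit that differs from that of $c_\xi$. The sequence
$\tau^\xi_n(s_\xi)$ visits infinitely many of these sets. Label the
visited sets alternately $0$ and $1$, and the others $0$. This gives a
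continuous $e_\xi\colon C\setminus\{c_\xi\}\to\{0,1\}$ such that
\begin{equation}\label{eq:div}
  e_\xi\bigl(\tau^\xi_n(s_\xi)\bigr)\ \text{ does not converge as }
  n\to\infty\,.
\end{equation}

Let $Z$ be the set of pairs $(c,z)\in C\times\{0,1\}^{[0,1]}$ such
that $z$ vanishes off $\{s_\xi\colon\xi<\cc\}$ and
$z(s_\xi)=e_\xi(c)$ whenever $c\ne c_\xi$. This set is closed in the
product, hence compact. Over each $c\in C$ lie one or two points of
$Z$. So the points of $Z$ are $G_\delta$ sets, and $Z$ is first
countable.

Let $T=C\times\{0,1\}$, which is a Cantor set, and put
$x_{c,z}(s)=(c,z(s))$. The set $X=\{x_{c,z}\colon(c,z)\in Z\}$ in
$L([0,1],T)$ is homeomorphic to $Z$. Let $F$ be the set of functions
$f\colon[0,1]\to T$ that coincide with a member of $X$ on each of
countably many disjoint Borel sets of total measure one. Then $F$ is
decomposable and contains $X$. Write $\tau_f$ for the first coordinate
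of a function $f$. For $f\in F$ the distribution
$\nu_f\in\Delta(C)$ of $\tau_f$ is purely atomic.

\begin{lemma}\label{lem:closed}
  The set $F$ is sequentially closed in $L([0,1],T)$.
\end{lemma}

\begin{proof}
  Let $f_n\in F$ converge pointwise to $f$. There are a Borel set $S'$
  of measure one and a countable $C_0\subseteq C$ with the following
  property. On $S'$ each $\tau_{f_n}$ is Borel with values in $C_0$,
  and $f_n(s)=x_{c,z}(s)$ for some $(c,z)\in Z$ depending on $n$ and
  $s$.

  Let $E=\{s\in S'\colon\tau_f(s)\notin C_0\}$. If $\tau_f(E)$ is
  uncountable, then $E$ and the restrictions of $\tau_{f_n}$ and
  $\tau_f$ form one of the listed triples, with index $\xi$ say. The
  second coordinate of $f_n(s_\xi)$ is then
  $e_\xi(\tau^\xi_n(s_\xi))$, and its convergence contradicts
  \eqref{eq:div}. So $\tau_f(S')$ is countable.

  Fix $c\in\tau_f(S')$ and choose $z$ with $(c,z)\in Z$. Let $s\in S'$
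  satisfy $\tau_f(s)=c$. If $s$ is none of the $s_\xi$, then
  $f(s)=(c,0)=x_{c,z}(s)$. If $s=s_\xi$ and $c_\xi\ne c$, then
  continuity of $e_\xi$ at $c$ gives
  $f(s)=(c,e_\xi(c))=x_{c,z}(s)$. At most one $s$ is not covered by
  these cases. Thus $f=x_{c,z}$ on the Borel set
  $S'\cap\{\tau_f=c\}$ except at one point at most, and $f\in F$.
\end{proof}

\begin{proof}[Proof of {\rm(1)}]
  Let $\mathcal U_n$ be the partition of $C$ into the $2^n$ clopen
  fibers of the truncation $\pi_n$, and let $U_n(c)$ be the fiber
  containing $c$. Let $m$ be the atomless measure that gives each of
  these fibers mass $2^{-n}$. The function
  \[
    u(c,\nu)=\sum_{n\ge1}2^{-n}\nu(U_n(c))
  \]
  is continuous on $C\times\Delta(C)$. So the set $G(\nu)$ of
  minimizers of $u(\cdot,\nu)$ is nonempty, and $G$ has a closed
  graph. Put
  \begin{equation}\label{eq:B}
    B(f)=\{g\in F\colon\tau_g(s)\in G(\nu_f)\text{ a.e.}\}\,.
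  \end{equation}
  Pointwise convergence $f_n\to f$ in $F$ implies
  $\nu_{f_n}\to\nu_f$. With Lemma~\ref{lem:closed}, this shows that
  the decomposable mapping $B$ is $\mu$-sequentially
  closed-graphed. All its values meet $X$.

  If $f\in B(f)$, then $\nu=\nu_f$ is concentrated on $G(\nu)$. Hence
  \[
    \sum_{n\ge1}2^{-n}\sum_{U\in\mathcal U_n}\nu(U)^2
    =\int u(c,\nu)\der\nu(c)\le\int u(c,\nu)\der m(c)
    =\sum_{n\ge1}2^{-n}\,2^{-n}\,.
  \]
  By the Cauchy--Schwarz inequality each inner sum on the left is at
  least $2^{-n}$, with equality only if all $\nu(U)$ equal $2^{-n}$.
  So $\nu=m$, which is impossible because $\nu_f$ is purely atomic.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
  Define $\Psi\colon L([0,1],Z)\to L([0,1],T)$ by
  $\Psi(f)(s)=x_{f(s)}(s)$. This map is continuous, commutes with
  patchworks, and sends the set of constants onto $X$. So
  $f\mapsto\Psi^{-1}(B(\Psi(f)))$ is a decomposable $\mu$-sequentially
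  closed-graphed mapping on $\Psi^{-1}(F)$. Each of its values
  contains a constant function, and it has no fixed point. This proves
  the first assertion, with range space $Z$.

  For the second, let
  $T'=(C\times[0,1])\setminus\{(c_\xi,s_\xi)\colon\xi<\cc\}$. For
  $c\in C$ let $x_c\colon[0,1]\to T'$ be given by $x_c(s)=(c,s)$, with
  an arbitrary value at the at most one $s$ for which
  $(c,s)\notin T'$. The set $\{x_c\colon c\in C\}$ is compact in
  measure. Let $F'$ consist of the functions into $T'$ that a.e.\ have
  the form $(\tau(s),s)$, with $\tau$ Borel and of countable
  range. Suppose that a pointwise limit $f\colon[0,1]\to T'$ of a
  sequence in $F'$ were not in $F'$. As in Lemma~\ref{lem:closed}, the
  first coordinates would produce a listed triple, and then
  $f(s_\xi)=(c_\xi,s_\xi)\notin T'$. So $F'$ is sequentially closed,
  and \eqref{eq:B}, with $F'$ in place of $F$, is the required mapping
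  without a fixed point.
\end{proof}

For (3) we move the first example onto null sets, where it becomes
measurable. A connectedness argument then shows that a sequentially
compact set cannot avoid it by changing functions on those null sets.

\begin{proof}[Proof of {\rm(3)}]
  Let $\kappa$ be the successor cardinal of $2^{\cc}$, and let $W$ be
  the set of continuous functions from the ordinal interval
  $[0,\kappa]$ to $[0,1]$. Put $S=[0,1]\times W$. Let $\Sigma$ consist
  of the sets $E\subseteq S$ such that $E^0=\{a\colon(a,0)\in E\}$ is
  Borel and, for some countable $\sigma\subseteq[0,\kappa]$,
  membership of $(a,w)$ in $E$ depends only on $a$ and
  $w|_\sigma$. This is a $\sigma$-algebra, and $\mu(E)=\lambda(E^0)$
  is an atomless probability measure on it.

  For $\alpha\le\kappa$ and $(c,z)\in Z$ define
  \[
    x_{\alpha,c,z}\colon S\to C\times[0,1]\,,\qquad
    x_{\alpha,c,z}(a,w)=\bigl(c,\,w(\alpha)z(a)\bigr)\,.
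  \]
  This function depends only on $a$ and $w(\alpha)$, and it is
  constant where $w=0$. So it is measurable. The set $\tilde X$ of all
  these functions is a continuous image of $[0,\kappa]\times Z$, hence
  compact and sequentially compact. Suppose that $Y\supseteq\tilde X$
  is sequentially compact and has the $\mu$-fixed point property.

  For each $n$, let $Z_n\subseteq Z$ consist of one point over each of
  the $2^n$ points of $\pi_n(C)$. For $\alpha<\kappa$, let
  $F_{\alpha,n}$ be the set of patchworks of
  $\{x_{\alpha,c,z}\colon(c,z)\in Z_n\}$. A member $f$ is determined
  by $\tau_f$, which can be any function $S\to\pi_n(C)$ with level
  sets in $\Sigma$. So $F_{\alpha,n}$ is decomposable and sequentially
  closed. Map $f\in F_{\alpha,n}$ to the set of $g\in F_{\alpha,n}$
  such that, for a.e.\ $s$, the point $\tau_g(s)$ minimizes
  $c\mapsto\mu\{\tau_f=c\}$ on $\pi_n(C)$. This mapping is
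  decomposable and $\mu$-sequentially closed-graphed, and its values
  meet $\tilde X$. Hence it has a fixed point
  $y_{\alpha,n}\in Y\cap F_{\alpha,n}$. The first coordinate
  $\tau_{\alpha,n}$ of $y_{\alpha,n}$ is then uniformly distributed on
  $\pi_n(C)$.

  Choose a countable $\sigma_\alpha\subseteq[0,\kappa]$, containing
  $\alpha$, such that every $\tau_{\alpha,n}(a,w)$ depends only on $a$
  and $w|_{\sigma_\alpha}$. Put
  $\alpha^*=\sup(\sigma_\alpha\setminus\{\kappa\})<\kappa$. On the
  stationary set of $\alpha<\kappa$ of cofinality $\omega_1$ we have
  $\sup(\sigma_\alpha\cap[0,\alpha))<\alpha$. By Fodor's pressing down
  lemma, this supremum has a constant value $\gamma$ on an unbounded
  set $A\subseteq(\gamma,\kappa)$. Thus
  \begin{equation}\label{eq:supp}
    \sigma_\alpha\subseteq[0,\gamma]\cup[\alpha,\alpha^*]\cup\{\kappa\}
    \qquad(\alpha\in A)\,.
  \end{equation}
  Let $w_\alpha\in W$ be the indicator of the clopen interval
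  $(\gamma,\alpha^*]$. There are only $2^{\cc}$ functions from
  $\mathbb N\times[0,1]^2$ to $C$. So, after shrinking $A$ to an
  unbounded subset, we may assume that the function
  \[
    \Phi(n,a,t)=\tau_{\alpha,n}(a,tw_\alpha)
  \]
  is the same for all $\alpha\in A$.

  We claim that $\Phi(n,a,t)$ does not depend on $t$. Fix $n$, and
  choose $\alpha_j\in A$ with $\alpha_j^*<\alpha_{j+1}$ for
  $j\ge1$. Passing to a subsequence, we may assume that
  $y_{\alpha_j,n}$ converges pointwise as $j\to\infty$. Put
  $b_0=\gamma$ and $b_j=\alpha_j^*$. Given any convergent sequence
  $t_j\to t$ in $[0,1]$, let $w$ equal $t_j$ on $(b_{j-1},b_j]$, equal
  $t$ at $\sup_jb_j<\kappa$, and vanish elsewhere. Then $w\in W$, and
  by \eqref{eq:supp} it agrees with $t_jw_{\alpha_j}$ on
  $\sigma_{\alpha_j}$. Therefore
  $\Phi(n,a,t_j)=\tau_{\alpha_j,n}(a,w)$ converges for each $a$. So
  $\Phi(n,a,\cdot)\colon[0,1]\to C$ takes convergent sequences to
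  convergent sequences. It is thus continuous, and hence constant.

  Finally, fix $\alpha\in A$ and put
  $f_n(a)=y_{\alpha,n}(a,w_\alpha)$. By the claim,
  $\tau_{f_n}=\tau_{\alpha,n}(\cdot,0)$, which is a Borel function on
  $[0,1]$, uniformly distributed on $\pi_n(C)$. Since
  $w_\alpha(\alpha)=1$, the function $f_n$ is a Borel patchwork of
  $X$. So $f_n\in F$ and $\nu_{f_n}\to m$. As $Y$ is sequentially
  compact, a subsequence of $f_n$ converges pointwise to some $f$. By
  Lemma~\ref{lem:closed} we have $f\in F$, and so $m=\nu_f$ is purely
  atomic. This is a contradiction.
\end{proof}

\section{Proof of Corollary~\ref{cor:intro}}

For (1), first let $p=1$ or $p=0$. Then $L_p(\mu,L)$ is the space
$\LL$ of Section~\ref{sec:main} for $M=L$, with the metric $\|u-v\|$
or $\min\{\|u-v\|,1\}$, respectively. Take $K=\overline X$. The
compact set $H\supseteq K$ meets $F$ and every value of $B$, so
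Lemma~\ref{lem:H} gives a fixed point.

For any other $p$, the Mazur map $v\mapsto\|v\|^{p-1}v$, with
$0\mapsto0$, is a homeomorphism of $L$. Composition with it is a
bijection from $L_p(\mu,L)$ onto $L_1(\mu,L)$ that commutes with
patchworks. By Vitali's theorem, $f_n\to f$ in $L_p(\mu,L)$ exactly
when $f_n\to f$ in measure and $\{\|f_n(\cdot)\|^p\}$ is uniformly
integrable. So this bijection is a homeomorphism, and (1) follows from
the case $p=1$.

For (2), apply the construction of Section~\ref{sec:iff} with $T=L$,
pass to equivalence classes, and restrict $F$ to $L_p(\mu,L)$. The
values of $B$ consist of patchworks of at most two members of $X$, so
they lie in $L_p(\mu,L)$. The domain and the graph are closed, because
a convergent sequence in $L_p(\mu,L)$ has an a.e.\ convergent
subsequence. This $B$ has no fixed point. The last assertion of the
corollary follows from (1), (2), and Vitali's theorem.

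\end{document}
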